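# One boundary patch determines a nonlinear Schrödinger equation with time-dependent potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Dirichlet and Neumann data on one arbitrarily small part of the boundary determine, up to gauge, the time-dependent magnetic potential, electric potential and nonlinear coefficients of a dynamical Schrödinger equation. The domain is arbitrary and no coefficient is assumed known anywhere. The linear potentials are assumed real and Gevrey 2 in time in a connected neighbourhood of the boundary. For general smooth coefficients, we show that Neumann data on a front face suffice when inputs are allowed on the whole boundary.

## 1. Results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer normal $\nu$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Consider
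$$Lu+N(t,x,u)=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u|_{t=0}=0,\qquad L=i\partial_t+(\nabla+iA)^2+V.$$
We call $(A,V,N)$ *admissible* if $A\in C^\infty(\overline Q;\mathbb R^n)$, $V\in C^\infty(\overline Q;\mathbb C)$, and $N\in C^\infty(\overline Q\times\mathbb C)$ has a Taylor series at $z=0$ of the form
$$\sum_{a\ge1,\ b\ge0,\ a+b\ge2}c_{ab}(t,x)\,z^a\bar z^b .$$
This includes the holomorphic nonlinearities of Kumar, Liu and Vashisth [KLV] and the polynomial ones of Lai, Uhlmann and Yan [LUY].

For $f\in C_c^\infty((0,T]\times\partial\Omega)$ and small real $\epsilon$, there is a unique small solution $u$ with boundary value $\epsilon f$. Set $\Lambda(\epsilon f)=(\partial_\nu+iA\cdot\nu)u|_\Sigma$. Two triples have *the same data on $(\Gamma_{\rm in},\Gamma_{\rm out})$* if $\Lambda_1(\epsilon f)=\Lambda_2(\epsilon f)$ on $(0,T)\times\Gamma_{\rm out}$ for each $f\in C_c^\infty((0,T]\times\Gamma_{\rm in})$ and all sufficiently small $\epsilon$.

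### Previous results

With full data, uniqueness of time-dependent linear potentials goes back to Eskin [E]. See [KS] for stability, and [KNV] for reconstruction in the nonlinear case. Theorem 1.1 of [KLV] recovers $A$, $V$ and a holomorphic $N$ from full data, given $\nabla\cdot A$ and the boundary values of all coefficients.

The best partial data results I know for time-dependent coefficients are those of Bellassoued–Ben Fraj [BF], Lai–Lu–Zhou [LLZ], [LUY], [KLV, Theorem 1.2] and Arrepu–Zhou [AZ]. They allow an arbitrary $\Gamma_{\rm out}$. However, all of them use inputs on the **whole boundary** and assume that the coefficients are **known near the whole boundary**.

For time-independent self-adjoint linear equations, data on one patch suffice, by the boundary control method [B, KKL]. A solution of the stationary anisotropic Calderón problem from one patch has recently been announced [O]. These results do not cover time-dependent potentials, and we do not use them.

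### New results

Let $\mathcal O\subset\Omega$ be a connected open set such that $\Omega\setminus\mathcal O$ is compact. If $\partial\Omega$ is connected, $\mathcal O$ can be an arbitrarily thin collar. The choice $\mathcal O=\Omega$ is always allowed. We use the following condition.

**(G)** $V$ is real on $(0,T)\times\mathcal O$, and for every compact $J\subset(0,T)$ there is $C$ such that
$$\sup_{t\in J}\|\partial_t^k(A,V)(t,\cdot)\|_{W^{2,\infty}(\mathcal O)}\le C^{k+1}(k!)^2\qquad(k\ge0).$$

This Gevrey class contains the time-analytic functions, and also nonzero functions with compact support in time.

**Theorem A.** *Let $\Gamma\subset\partial\Omega$ be any nonempty open set. Let $(A_j,V_j,N_j)$, $j=1,2$, be admissible triples satisfying (G), with the same data on $(\Gamma,\Gamma)$. Then there is $g\in C^\infty(\overline Q)$, with $|g|=1$ and $g=1$ on $(0,T)\times\Gamma$, such that*
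$$\nabla g=i(A_1-A_2)g,\qquad \partial_tg=i(V_2-V_1)g,\tag{1}$$
*and $N_2(t,x,gz)$ and $gN_1(t,x,z)$ have the same Taylor series at $z=0$.*

*If also $\nabla\cdot A_1=\nabla\cdot A_2$ in $Q$ and $A_1\cdot\nu=A_2\cdot\nu$ on $(0,T)\times\Gamma$, then $g\equiv1$.*

The substitution $u\mapsto gu$ preserves the data, so the gauge freedom is unavoidable. The second theorem does not need (G).

**Theorem B.** *Let $x_*\notin\overline\Omega$, and let $\Gamma$ be an open neighbourhood in $\partial\Omega$ of the front face $\{x\in\partial\Omega:(x-x_*)\cdot\nu(x)\le0\}$. Suppose two admissible triples have the same data on $(\partial\Omega,\Gamma)$, that $\nabla\cdot A_1=\nabla\cdot A_2$ in $Q$, and that $A_1=A_2$ on $\Sigma$. Then $A_1=A_2$, $V_1=V_2$, and $N_1,N_2$ have the same Taylor series at $z=0$. If $\Omega$ is strictly convex, $\Gamma$ can be any nonempty open set.*

In both theorems, equality of Taylor series gives equality for all $z$ when the $N_j$ are real-analytic in $z$, as they are in [KLV] and [LUY].

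Theorem A removes both restrictions of the earlier partial data results. Theorem B strictly contains [KLV, Theorem 1.1] on every domain, and [KLV, Theorem 1.2] on strictly convex domains.

The proof of [KLV, Theorem 1.2] rests on a unique continuation lemma, Lemma 6.1 there, stated for linear potentials that vanish near $\Sigma$. Such potentials satisfy (G) when $\partial\Omega$ is connected, so Theorem A contains that case. I make no claim for arbitrary $\Omega$ and $\Gamma$ without (G).

### Method

We introduce a second time variable $s$ and study $P=\partial_s^2-L$. On Gevrey functions of $t$, this operator behaves like a wave operator in $(s,x)$, and its coefficients do not depend on $s$. We show that the Schrödinger data determine local data for $P$, prove sharp unique continuation for $P$, and apply a local form of Belishev's boundary control method.

The Carleman estimate adapts the method of Tataru [T] and Hörmander [H]. The role of the Gevrey 2 class in unique continuation for $L$ was identified in [FLL]. For the nonlinearity we use higher order linearization [KLU] and resonant waves as in [LLZ, LUY], combined with approximate controllability. The front face is the set introduced for the Calderón problem in [KSU].

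## 2. Reduction to interior sources

Brackets denote $L^2$ inner products in $(t,x)$ and the corresponding dualities. We write $\alpha=A_1-A_2$.

### Known facts

For smooth coefficients, and smooth $F,f$ vanishing near $t=0$, the problem $Lu=F$, $u|_\Sigma=f$, $u|_{t=0}=0$ has a unique smooth solution. It satisfies
$$\|u\|_{H^m(Q)}\le C_m\big(\|F\|_{H^m(Q)}+\|f\|_{H^{m+3/2}(\Sigma)}\big)\qquad(m\ge1);\tag{2}$$
see [KLV, §3]. For $m$ large, the implicit function theorem in $H^m(Q)$ then gives the small solutions of the nonlinear problem, depending smoothly on $\epsilon$. Differentiating at $\epsilon=0$ shows that equal nonlinear data give equal linear data.

We use the following theorem of Filippas, Laurent and Léautaud [FLL, Theorem 1.5].

**(UC)** *Let $I$ be an open interval and $W\subset\mathbb R^n$ a connected open set. Let $\mathbf b,q$ be Gevrey 2 in $t\in I$ with values in $L^\infty(W)$, and let $\nabla\cdot\mathbf b\in L^\infty$. Suppose $u\in L^2_{\rm loc}(I\times W)$ solves $(i\partial_t+\Delta+\mathbf b\cdot\nabla+q)u=0$ and vanishes on $I\times\omega$ for some nonempty open $\omega\subset W$. Then $u=0$.*

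### Extending the domain

In Sections 2–6 we assume the hypotheses of Theorem A.

Let $\pi$ be the nearest point projection onto $\partial\Omega$. Put $\Psi_j=-\operatorname{dist}(x,\partial\Omega)(A_j\cdot\nu)(t,\pi x)$, cut off to a thin collar. The substitution $u\mapsto e^{i\Psi_j}u$ preserves the data and makes $A_j\cdot\nu=0$ on $\Sigma$. Condition (G) persists with $W^{1,\infty}$ in place of $W^{2,\infty}$, which is all we need. We work in this gauge.

Push $\partial\Omega$ slightly outward over a small coordinate ball $\Gamma_0\Subset\Gamma$, obtaining a smooth domain $\Omega_e$. Put
$$W_0=\Omega_e\setminus\overline\Omega,\qquad \mathcal O_e=\mathcal O\cup\Gamma_0\cup W_0 .$$
Extend $(A_1,V_1)$ smoothly to $\overline{\Omega_e}$ by Seeley's extension operator. This operator is linear, preserves reality and is bounded on $C^1$, so (G) persists on $\mathcal O_e$. Set $(A_2,V_2)=(A_1,V_1)$ in $W_0$.

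The coefficients of $L_2$ may jump across $\Gamma_0$, but $A_2\cdot\nu$ does not. Hence $\nabla\cdot A_2$ is bounded, and (UC) applies to both $L_j$ in $\mathcal O_e$. Both operators are formally symmetric there.

Fix $I=(t_1,t_2)\Subset(0,T)$. The operators $(\nabla+iA_j)^2$ are self-adjoint on the fixed domain $H^2\cap H^1_0(\Omega_e)$ and depend smoothly on $t$. By Kato's theory, $L_j$ therefore generates an evolution on $L^2(\Omega_e)$. Let $S_jF$ be the Dirichlet solution of $L_ju=F$ with $u(t_1)=0$. Then
$$\|S_jF(t)\|_{L^2}\le C\int_{t_1}^t\|F(t')\|_{L^2}\,dt'.\tag{3}$$
The adjoint $S_j^*$ solves the equation for $L_j^*$ backward from $t_2$.

Let $F\in C_c^\infty(I\times W_0)$. The trace of $S_1F$ on $\partial\Omega$ is smooth and supported in $\overline{\Gamma_0}$. The solution of $L_2u=0$ in $\Omega$ with this trace has the same normal derivative on $\Gamma$ as $S_1F$. Gluing it to $S_1F|_{W_0}$ therefore gives $S_2F$. By density,
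$$S_1F=S_2F\ \text{ on }I\times W_0\qquad\text{for all }F\in L^2(I\times W_0).\tag{4}$$

Let $W$ be connected and open, with $W_0\subset W\subset\mathcal O_e$. A *gauge on $W$* is a locally Lipschitz function $g$ on $I\times W$ that satisfies (1), has $|g|=1$, and equals $1$ on $I\times W_0$. For such $g$, the function $\Delta g$ is bounded, and $L_1u=F$ implies $L_2(gu)=gF$ for $u,F\in L^2_{\rm loc}(I\times W)$. The constant $1$ is a gauge on $W_0$.

**Lemma 1.** *If $g$ is a gauge on $W$, then $S_2(gF)=gS_1F$ on $I\times W$ for all $F\in L^2(I\times W)$.*

*Proof.* For $F$ supported in $W_0$, apply (4) and (UC) to $S_2F-gS_1F$. By duality, for $H\in L^2(I\times W)$ the function $S_2^*(gH)-gS_1^*H$ then vanishes on $I\times W_0$. By (UC) it vanishes on $I\times W$. A second use of duality proves the lemma. ∎

## 3. An auxiliary wave equation

Write $D_t=-i\partial_t$, and let $\sigma$ be the variable dual to $t$. For $\gamma\in\mathbb R$, let $X_\gamma$ be the Hilbert space with norm $\|e^{\gamma|\sigma|^{1/2}}\hat u(\sigma)\|_{L^2}$, defined by completion when $\gamma<0$. Its dual is $X_{-\gamma}$. We write $X_\gamma H^k$ for the version with values in $H^k(\mathbb R^n)$.

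For a fixed $\gamma_0>0$, put
$$|h|_*=\int e^{\gamma_0|\sigma|^{1/2}}\|\hat h(\sigma,\cdot)\|_{L^\infty}\,d\sigma .$$
The function $|\sigma|^{1/2}$ is subadditive. By Young's inequality, multiplication by $h$ therefore has norm at most $C|h|_*$ on $X_\gamma L^2$ whenever $|\gamma|\le\gamma_0$.

A Gevrey 2 function with compact support in $t$ has Fourier transform $O(e^{-c|\sigma|^{1/2}})$. So its norm $|\cdot|_*$ is finite if $\gamma_0$ is small.

Let $\mathcal D(I)$ be the algebra of Gevrey $4/3$ functions with compact support in $I$. For $\chi\in\mathcal D(I)$ we have $|\hat\chi|\le Ce^{-c|\sigma|^{3/4}}$, and hence
$$|\chi^{(k)}|_*\le C_\chi^{k+1}k^{4k/3}.\tag{5}$$
The space $\mathcal D(\mathbb R)$ is dense in every $X_\gamma$. Indeed, the translates of any nonzero $\chi$ span a dense subspace, because $\hat\chi\neq0$ almost everywhere.

In this section
$$L=i\partial_t+\Delta+\mathbf b\cdot\nabla+q\ \text{ on }\mathbb R\times\mathbb R^n,\qquad |\mathbf b|_*+|q|_*<\infty,\qquad P=\partial_s^2-L .$$

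**Lemma 2.** *Let $-\gamma_0\le\gamma-s_1<\gamma\le\gamma_0$, $F\in C([0,s_1];X_\gamma L^2)$ and $\psi\in X_\gamma L^2$. The problem $Pw=F$, $w(0)=0$, $\partial_sw(0)=\psi$ has a solution, linear in $(F,\psi)$, in*
$$C([0,s_1];X_{\gamma-s_1}H^1)\cap C^1([0,s_1];X_{\gamma-s_1}L^2).$$
*Suppose also that $\gamma>s_1$, $\psi=0$, and $F$ is supported in $[s_0,s_1]\times J\times K$ with $J,K$ compact. Then $w(s)$ is supported in $J\times\{\operatorname{dist}(x,K)\le s-s_0\}$.*

*Proof.* Let $E_0(s)=\sin(s|\xi|)/|\xi|$. When $\mathbf b=q=0$, the propagator is the Fourier multiplier
$$E(s)=\frac{\sin\big(s\sqrt{|\xi|^2+\sigma}\big)}{\sqrt{|\xi|^2+\sigma}}=\sum_{k\ge0}(-\sigma)^kE_0^{*(k+1)}(s),$$
where the convolutions are taken in $s\ge0$. The $k$th convolution is bounded by $s^{2k+1}/(2k+1)!$. Its $s$-derivative and its product with $|\xi|$ are bounded by $s^{2k}/(2k)!$. Thus
$$(1+|\xi|)|E|+|\partial_sE|\le Ce^{s|\sigma|^{1/2}}.$$
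Picard iteration for the Volterra equation
$$w(s)=E(s)\psi+\int_0^sE(s-s')(F+\mathbf b\cdot\nabla w+qw)(s')\,ds'$$
therefore converges in the norm $\sup_s\|w(s)\|_{X_{\gamma-s}H^1}$.

If $\gamma>s_1$, all these series converge in $L^2$. Each term is built from powers of $D_t$, multiplications and free wave propagators. This gives the support statement. ∎

If $\psi=0$ and $F$ is smooth in $s$ and vanishes near $s=0$, this construction commutes with $\partial_s$.

**Lemma 3.** *Let $\mu$ be a compactly supported complex measure on $\mathbb R$. Suppose $\int e^{\lambda s}d\mu(s)=O(|\lambda|)$ as $\lambda\to\infty$ along a ray $\arg\lambda=\theta\in(-\pi/2,\pi/2)$. Then $\operatorname{supp}\mu\subset(-\infty,0]$.*

*Proof.* The transform divided by $1+\lambda$ has exponential type, and it is bounded on the ray and on the imaginary axis. By the Phragmén–Lindelöf principle it is bounded in the right half-plane. Now apply the Paley–Wiener–Schwartz theorem. ∎

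Write $y=(s,x)$, $D=-i\nabla_y$, $\mathbf G=\operatorname{diag}(-1,1,\dots,1)$ and $\mathfrak p(\xi)=\mathbf G\xi\cdot\xi$. Then $P=\mathfrak p(D)+D_t-\mathbf b\cdot\nabla_x-q$. We say that $z$ *vanishes over $I$* on an open set $U\subset\mathbb R^{1+n}$ if $\chi z=0$ on $U$ for all $\chi\in\mathcal D(I)$.

**Proposition 4.** *Let $0\le\gamma<\gamma_0$, and let $z\in H^1_{\rm loc}(U;X_{-\gamma})$ solve $Pz=0$ in a neighbourhood $U$ of $y_0$. Let $\Psi(y)$ be smooth and real, with $\Psi(y_0)=0$ and $\mathfrak p(\nabla\Psi(y_0))\ne0$. If $z$ vanishes over $I$ on $U\cap\{\Psi>0\}$, then it vanishes over $I$ near $y_0$.*

*Proof.* **The weight.** Assume that $y_0=0$ and that $\mathbf n=\nabla\Psi(0)$ is a unit vector. Put $\mathbf B_0=\Psi''(0)-2\,\mathrm{Id}$ and $K_0=\|\mathbf B_0\|+1$. Choose $\kappa$ with $\kappa\,\mathfrak p(\mathbf n)^2\ge256K_0+16$, and set
$$\mathbf B=\mathbf B_0+\kappa\,\mathbf n\mathbf n^T,\qquad \phi(y)=\mathbf n\cdot y+\tfrac12\mathbf By\cdot y,\qquad \mathbf E=\mathrm{Id}-\varepsilon\mathbf Be_0e_0^T .$$
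Here $e_0$ is the unit vector in the $s$ direction. The matrix $\mathbf{EB}$ is symmetric. Fix $\varepsilon>0$ so small that
$$\|\mathbf E\|\le2,\qquad \mathbf{EB}\ge\kappa\,\mathbf n\mathbf n^T-K_0,\qquad \mathfrak p(\mathbf E\xi)\ge\tfrac12|\xi|^2-2\xi_0^2 .$$
We have $\phi=(e^{\kappa\Psi}-1)/\kappa-|y|^2+O(|y|^3)$. So we can fix $r>0$ such that $\{|y|\le3r\}\subset U$ and, on this ball,
$$|\nabla\phi|\le2,\qquad |\mathbf G\nabla\phi\cdot\mathbf n|\ge\tfrac12|\mathfrak p(\mathbf n)|,\qquad \phi\le-\tfrac12|y|^2\ \text{ where }\Psi\le0.\tag{6}$$

**An estimate at fixed $\sigma$.** Let $\tau$ be large, $|\sigma|\le\tau^2$ and $w\in C_c^\infty(\{|y|<r\})$. Put
$$\mathcal G=e^{-\varepsilon D_s^2/(2\tau)},\qquad v=\mathcal Ge^{\tau\phi}w .$$
Let $\mathcal E$ denote any term bounded by $Ce^{-d\tau}\|e^{\tau\phi}w\|^2$. The constant $d>0$ may decrease from line to line.

The function $v$ is supported in $|x|\le r$. Both the kernel and the symbol of $\mathcal G$ are Gaussian, so
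$$\|(1+|s|)v\|^2_{L^2(|s|\ge2r)}\le\mathcal E,\qquad \|D_sv\|^2\le\tau^2\|v\|^2+\mathcal E.\tag{7}$$
The identity $\mathcal Gs=(s+i\varepsilon D_s/\tau)\mathcal G$ gives
$$\mathcal Ge^{\tau\phi}Dw=(\mathbf ED+i\tau\nabla\phi)v.\tag{8}$$
Hence $\mathcal Ge^{\tau\phi}(\mathfrak p(D)+\sigma)w=(R+i\tau J)v$, where $R$ and $J$ are the symmetric operators with Weyl symbols
$$\mathfrak p(\mathbf E\xi)-\tau^2\mathfrak p(\nabla\phi)+\sigma\qquad\text{and}\qquad 2\,\mathbf{GE}\xi\cdot\nabla\phi .$$
These symbols are quadratic polynomials. So the Weyl symbol of $i[R,J]$ is exactly their Poisson bracket,
$$4\,\mathbf{EB}(\mathbf{GE}\xi)\cdot(\mathbf{GE}\xi)+4\tau^2\,\mathbf{EB}(\mathbf G\nabla\phi)\cdot(\mathbf G\nabla\phi).$$
This is a function of $\xi$ plus a function of $y$. Using (6) and (7), we get
$$\langle i[R,J]v,v\rangle\ge-16K_0\|\nabla v\|^2+\big(\kappa\,\mathfrak p(\mathbf n)^2-16K_0\big)\tau^2\|v\|^2-\mathcal E .$$
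In the same way, $\langle Rv,v\rangle\ge\frac12\|\nabla v\|^2-7\tau^2\|v\|^2-\mathcal E$. It follows that
$$\|\nabla v\|^2\le\tau^{-2}\|Rv\|^2+15\tau^2\|v\|^2+\mathcal E .$$
By the choice of $\kappa$, for $\tau\ge16K_0+1$,
$$\|(R+i\tau J)v\|^2\ge\|Rv\|^2+\tau\langle i[R,J]v,v\rangle\ge\tau\|\nabla v\|^2+\tau^3\|v\|^2-\mathcal E .$$
Together with (7) and (8), this gives
$$\tau^3\|\mathcal Ge^{\tau\phi}w\|^2+\tau\|\mathcal Ge^{\tau\phi}\nabla w\|^2\le C\|\mathcal Ge^{\tau\phi}(\mathfrak p(D)+\sigma)w\|^2+\mathcal E.\tag{9}$$
By mollification, (9) holds for all $w\in H^1$ compactly supported in $\{|y|<r\}$ with $\mathfrak p(D)w\in L^2$.

**Integration in $\sigma$.** Put $M=\mathcal Ge^{-\gamma_0|D_t|^{1/2}}$. Let $w\in H^1(\mathbb R^{1+n};X_{-\gamma})$ be compactly supported in $\{|y|<r\}$, with $Pw\in L^2(X_{-\gamma})$.

Apply (9) to $\hat w(\sigma)$, multiply by $e^{-2\gamma_0|\sigma|^{1/2}}$, and integrate over $|\sigma|\le\tau^2$. For $|\sigma|\ge\tau^2$, use instead
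$$e^{-\gamma_0|\sigma|^{1/2}}\le e^{-(\gamma_0-\gamma)\tau}e^{-\gamma|\sigma|^{1/2}} .$$
The coefficients $\mathbf b,q$ commute with $\mathcal Ge^{\tau\phi}$ and are bounded on $X_{-\gamma_0}L^2$. The lower order terms are therefore absorbed for large $\tau$, and we obtain
$$\tau^{3/2}\|Me^{\tau\phi}w\|\le C\|Me^{\tau\phi}Pw\|+Ce^{-d\tau}\|e^{\tau\phi}(w,\nabla w)\|_{L^2(X_{-\gamma})}.\tag{10}$$

**Localization in $t$.** Take $\zeta\in C_c^\infty(\{|y|<r\})$ equal to $1$ for $|y|\le r/2$. Let $\chi\in\mathcal D(I)$ and put $w_k=\zeta\chi^{(k)}z$. Then
$$Pw_k=-iw_{k+1}+[P,\zeta]\chi^{(k)}z .$$
By (6), $\phi\le0$ on the support of $w_k$, and $\phi\le-r^2/8$ on the support of the last term. So by (10), the numbers $\mu_k=\|Me^{\tau\phi}w_k\|$ satisfy
$$\mu_k\le C\tau^{-3/2}\mu_{k+1}+Ce^{-d\tau}|\chi^{(k)}|_*,\qquad \mu_k\le C|\chi^{(k)}|_*,$$
with $C$ and $d$ independent of $k$ and $\chi$. For $k\le\tau$, estimate (5) gives
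$$(C\tau^{-3/2})^k|\chi^{(k)}|_*\le C_\chi(CC_\chi\tau^{-1/6})^k .$$
Iterating $\lfloor\tau\rfloor$ times yields $\mu_0=O(e^{-d\tau})$.

Let $h\in X_{\gamma_0}$ and $m(y)=\langle w_0(y),h\rangle$. If $\beta(y)$ has Fourier transform in $C_c^\infty$, then $\mathcal G^{-1}\beta$ stays bounded in $L^2$ as $\tau\to\infty$. Hence $\int e^{\tau\phi}m\beta\,dy=O(e^{-d\tau})$.

Apply Lemma 3 to the image of the measure $m\beta\,dy$ under $\phi+d$. It gives $\int_{\phi>-d}m\beta\,dy=0$. Since $\beta$ and $h$ are arbitrary, $\chi z=0$ on $\{|y|<r/2,\ \phi>-d\}$. This neighbourhood of $0$ does not depend on $\chi$. ∎

**Corollary 5.** *Let $z$ be as in Proposition 4, with $U=(-r,r)\times\mathbb R^n$. If $z$ vanishes over $I$ on $(-r,r)\times B(x_0,\eta)$, then it vanishes over $I$ on $\{|s|<r,\ |s|+|x-x_0|<\eta+r\}$.*

*Proof.* Take $0<\eta'<\eta$, $0<r'<r$, and a smooth $h\ge0$ on $[-r',r']$ with $h(\pm r')=0$ and $|h'|<1$. For $0\le\theta\le1$, let
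$$K_\theta=\{|s|\le r',\ |x-x_0|\le\eta'+\theta h(s)\}.$$
Let $Z$ be the complement in $U$ of the largest open set on which $z$ vanishes over $I$.

Suppose that $K_1$ meets $Z$, and take the least $\theta$ for which $K_\theta$ does. A contact point has $|x-x_0|\ge\eta$, so $\theta>0$ and $|s|<r'$. By minimality, it lies on the surface $|x-x_0|=\eta'+\theta h(s)$, and $z$ vanishes over $I$ on the inner side. The surface is noncharacteristic, which contradicts Proposition 4. The sets $K_1$ cover the stated region. ∎

## 4. The linear coefficients in $\mathcal O$

Write $L_j=i\partial_t+\Delta+\mathbf b_j\cdot\nabla+q_j$. Multiply $\mathbf b_j$, $q_j$ and $\alpha$ by the indicator of $\mathcal O_e$ and by a function in $\mathcal D((0,T))$ equal to $1$ near $\overline I$. Nothing changes on $I\times\mathcal O_e$. Fix $\gamma_0>0$ so that all these functions have finite norm $|\cdot|_*$. Section 3 then applies to $P_j=\partial_s^2-L_j$.

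**Proposition 6.** *Let $g$ be a gauge on $W$ and let $p\in W$. If $0<4\rho<\gamma_0$ and $B(p,4\rho)\subset\mathcal O_e$, then $g$ extends to a gauge on $W\cup B(p,\rho/2)$.*

*Proof.* Fix $\omega=B(p,\varepsilon)\Subset W$ with $\varepsilon<\rho/2$. On $I\times\omega$ we have $g=e^{i\Psi}$, where $\Psi$ is the integral of $\alpha$ along a path of bounded length in $W$ starting in $W_0$. Thus $|\Psi|_*<\infty$. By the exponential series, $e^{\pm i\Psi}$ are bounded on $X_\gamma L^2(\omega)$ for $|\gamma|\le\gamma_0$.

Let $\mathcal F$ be the span of the products $h(s)\chi(t)\beta(x)$ with $h\in C_c^\infty(0,\rho)$, $\chi\in\mathcal D(I)$ and $\beta\in C_c^\infty(\omega)$. For $F\in\mathcal F$, put $F_1=F$ and $F_2=gF$. Let $w_j^F$ be the solution of $P_jw=F_j$ with zero initial data given by Lemma 2.

That lemma and the equation give $w_j^F\in C^\infty([0,2\rho];X_{2\rho}H^2)$. Moreover, $w_j^F(s)$ is supported in a fixed compact subset of $I\times B(p,3\rho)$, where $L_j$ is symmetric. Since $F(\rho)=0$,
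$$L_jw_j^F(\rho)=w_j^{\partial_s^2F}(\rho).\tag{11}$$

**Step 1: $w_2^F=gw_1^F$ on $[0,2\rho]\times I\times W$.**

For $\tau\ge1$, let $\lambda=\sqrt\tau\,e^{-i\pi/4}$, so that $L_j-\lambda^2=e^{-\tau t}L_je^{\tau t}$. Write $\tilde w=\int_0^{2\rho}e^{-\lambda s}w\,ds$. Integration by parts gives
$$(L_j-\lambda^2)\tilde w_j^F=-\tilde F_j+r_j,\qquad \|r_j\|_{L^2}=O(|\lambda|e^{-2\rho\operatorname{Re}\lambda}).$$
Since $\tilde w_j^F$ has compact support in $I\times\Omega_e$,
$$\tilde w_j^F=e^{-\tau t}S_je^{\tau t}(-\tilde F_j+r_j).$$
By (3), the operators $e^{-\tau t}S_je^{\tau t}$ are bounded on $L^2(I\times\Omega_e)$ uniformly in $\tau$. By Lemma 1, the contributions of $\tilde F_j$ cancel in $\tilde w_2^F-g\tilde w_1^F$ on $I\times W$. Hence
$$\int_0^{2\rho}e^{\lambda(2\rho-s)}(w_2^F-gw_1^F)(s)\,ds=O(|\lambda|)\quad\text{in }L^2(I\times W).$$
Pair this with an arbitrary $L^2$ function and apply Lemma 3. This proves the claim.

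**Step 2: inner products.**

We use a version of Blagoveshchenskii's identity. For $F,H\in\mathcal F$ and $k=0,1$, put $m_j^k(s,s')=\langle t^kw_j^F(s),w_j^H(s')\rangle$. The symmetry of $L_j$ and the relation $[t,L_j]=-i$ give
$$(\partial_s^2-\partial_{s'}^2)m_j^k=\langle t^kF_j(s),w_j^H(s')\rangle-\langle t^kw_j^F(s),H_j(s')\rangle-ik\,m_j^0 .$$
By Step 1, the first two terms on the right do not depend on $j$. The Cauchy data at $s=0$ vanish. Use uniqueness for the one-dimensional wave equation on the triangle $0\le s\le\rho-|s'-\rho|$, first for $k=0$ and then for $k=1$. We get
$$\langle t^kw_1^F(\rho),w_1^H(\rho)\rangle=\langle t^kw_2^F(\rho),w_2^H(\rho)\rangle,\qquad k=0,1.\tag{12}$$

**Step 3: controllability.**

Let $B(x_0,\eta)\subset\omega$ and $0<r\le\rho$. Let $\mathcal F'$ consist of those $F\in\mathcal F$ supported in $(\rho-r,\rho)\times I\times B(x_0,\eta)$.

*Claim. If $\psi,\psi'\in L^2$ satisfy $\langle L_jw_j^F(\rho),\psi\rangle=\langle w_j^F(\rho),\psi'\rangle$ for all $F\in\mathcal F'$, then $L_j\psi=\psi'$ weakly in $I\times B(x_0,\eta+r)$.*

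Let $z_\psi$ solve $P_jz=0$, $z(0)=0$, $\partial_sz(0)=\psi$, and extend it as an odd function of $s\in[-\rho,\rho]$. By Lemma 2 it lies in $C(X_{-\rho}H^1)\cap C^1(X_{-\rho}L^2)$. By the equation it also lies in $C^2(X_{-\gamma_0}H^{-1})$. Green's formula gives
$$\langle w_j^F(\rho),\psi\rangle=\int_0^\rho\langle F_j(s),z_\psi(\rho-s)\rangle\,ds .$$

By (11) and the hypothesis, $z=\partial_s^2z_\psi-z_{\psi'}$ vanishes over $I$ on $(0,r)\times B(x_0,\eta)$. Here we use the density of $\mathcal D(\mathbb R)$ and, for $j=2$, the boundedness of $e^{\pm i\Psi}$. By oddness and continuity, $z$ vanishes over $I$ on $(-r,r)\times B(x_0,\eta)$.

The mollifications of $z$ in $s$ have the regularity required in Corollary 5. Applying the corollary to them, we find that $z$ vanishes over $I$ near $\{0\}\times B(x_0,\eta+r)$.

Let $\varphi=\chi(t)\beta(x)$ with $\chi\in\mathcal D(I)$ and $\beta\in C_c^\infty(B(x_0,\eta+r))$. For small $s$ we then have $\langle z_\psi(s),L_j\varphi\rangle=\langle z_{\psi'}(s),\varphi\rangle$. Differentiating at $s=0$ gives $\langle\psi,L_j\varphi\rangle=\langle\psi',\varphi\rangle$. Such $\varphi$ span a dense set of test functions, so the claim follows.

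Taking $\psi=0$ shows that the states $w_j^F(\rho)$, $F\in\mathcal F'$, are dense in $L^2(I\times B(x_0,\eta+r))$. They belong to this space by Lemma 2.

**Step 4: a multiplication operator.**

By (12) and Step 3, the map $w_1^F(\rho)\mapsto w_2^F(\rho)$ extends to a unitary operator $\mathcal T$ on $L^2(I\times B(p,\rho+\varepsilon))$. It commutes with multiplication by $t$. It also maps $L^2(I\times B(x_0,r))$ onto itself for all $x_0\in\omega$ and $0<r\le\rho$. So it commutes with the indicators of these balls.

Restrict $\mathcal T$ to $L^2(I\times B)$, where $B=B(p,\rho/2)$. We have $|x-x_0|<\rho$ for $x\in B$ and $x_0\in\omega$. Hence $\mathcal T$ commutes with $|x-x_0|^2$, and, by taking differences, with each coordinate $x_k$.

A bounded operator on $L^2(I\times B)$ that commutes with all coordinate functions is a multiplication operator. So $\mathcal T$ is multiplication by a measurable function $g'$ with $|g'|=1$. By Step 1 and density, $g'=g$ on $I\times(W\cap B)$.

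**Step 5: $g'$ satisfies (1).**

For $\varphi\in C_c^\infty(I\times B)$, equation (11) and unitarity give
$$\langle L_2w_2^F(\rho),g'\varphi\rangle=\langle L_1w_1^F(\rho),\varphi\rangle=\langle w_1^F(\rho),L_1\varphi\rangle=\langle w_2^F(\rho),g'L_1\varphi\rangle .$$
By Step 3, $L_2(g'\varphi)=g'L_1\varphi$ weakly.

Take $\varphi$ locally equal to $1$, and then locally equal to $x_k$. Since $[L_j,x_k]=2(\partial_k+iA_{j,k})$, we obtain $(\nabla+iA_2)g'=iA_1g'$. Substituting this into $L_2g'=g'L_11$ gives $\partial_tg'=i(V_2-V_1)g'$. So $g'$ is Lipschitz, satisfies (1), and extends $g$. ∎

By Zorn's lemma there is a maximal gauge $(W,g)$. Applying Proposition 6 at points $p$ close to a point of $\partial W\cap\mathcal O_e$ shows that no such point exists. Since $\mathcal O_e$ is connected, $W=\mathcal O_e$.

## 5. The linear coefficients in all of $\Omega$

### Wave packets

Fix $t_0\in I$, a point $x_0$, a vector $\xi\ne0$, and $0\le\beta\in C_c^\infty(B(0,\delta))$ with $\|\beta\|_{L^2}=1$. For large $\lambda$, put
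$$\theta=\lambda(t-t_0),\qquad x(\theta)=x_0+2\theta\xi,\qquad \Phi=\lambda\xi\cdot x-\lambda^2|\xi|^2t .$$
Let $\theta$ range over a fixed compact interval containing $0$, and suppose the coefficients are smooth near the segment $x(\theta)$. Then
$$L(e^{i\Phi}\mathsf a)=e^{i\Phi}\Big[i\lambda\big(\partial_\theta+2\xi\cdot(\nabla+iA)\big)+(\nabla+iA)^2+V\Big]\mathsf a .$$

Solve the transport equations successively, with value $\beta(x-x_0)$ at $\theta=0$ for the first amplitude and $0$ for the others. The amplitudes are bounded in $C^\infty_{\theta,x}$ uniformly in $\lambda$. For any prescribed $m$, this gives a *packet* $U$ supported in $|x-x(\theta)|\le\delta$, with $LU=O(\lambda^{-m})$ in $C^m$ and
$$U=e^{i\Phi}\big(\mathsf a+O(\lambda^{-1})\big),\qquad \mathsf a=\beta(x-x(\theta))\exp\Big(-i\int_{[x-2\theta\xi,\,x]}A(t_0,\cdot)\Big).$$

For a cutoff $\zeta(\theta)$, we have $L(\zeta U)=i\lambda\zeta'U+\zeta LU$. So a packet can be switched on or off by a smooth source supported near any chosen point of its segment.

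On the given $\theta$-interval, the exact forward or backward solution with this source differs from $\zeta U$ by an arbitrarily high power of $\lambda^{-1}$. This holds in $L^\infty_tL^2_x$ by (3), and in $C^1$ by (2) when the coefficients are smooth. It holds for all times if the packet is switched both on and off. We call such errors *negligible*. We always let $\lambda\to\infty$ first and then $\delta\to0$.

### The magnetic potential

Let $K=\Omega\setminus\mathcal O$. Multiply $g$ by a smooth function of $x$ that vanishes near $K$ and equals $1$ outside a compact set $K'\subset\Omega$. Call the result $\tilde g$. The operator
$$\mathcal R=L_2\tilde g-\tilde gL_1=2(\nabla\tilde g-i\alpha\tilde g)\cdot\nabla+(\text{order zero})$$
has smooth coefficients supported in $I\times K'$.

For $F,H\in C_c^\infty(I\times(\Omega\setminus K'))$, we have $\tilde gS_1F=S_2(gF+\mathcal RS_1F)$. Lemma 1 therefore gives
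$$\langle\mathcal RS_1F,S_2^*H\rangle=0.\tag{13}$$

Let $[x,y]\subset\Omega$ be a segment with distinct endpoints outside $K'$. Insert into (13) packets for $L_1$ and $L_2^*$ with $x_0=x$ and $\xi=(y-x)/2$, switched on just before $x$ and off just after $y$. In the limit, at time $t_0$,
$$\int_0^1\frac{d}{d\theta}\Big[\tilde g(x(\theta))\exp\Big(-i\int_{[x,x(\theta)]}\alpha\Big)\Big]d\theta=0 .$$
Thus $g(y)=g(x)e^{i\mathcal I(x,y)}$, where $\mathcal I(x,y)=\int_{[x,y]}\alpha$. Locally, $\mathcal I$ is therefore a function of $x$ plus a function of $y$. Direct differentiation now gives
$$0=(\partial_{x_k}\partial_{y_l}-\partial_{x_l}\partial_{y_k})\mathcal I=\int_0^1(\partial_k\alpha_l-\partial_l\alpha_k)(x+\theta(y-x))\,d\theta .$$

By (1), $d\alpha$ is supported in $K$. The intersection of any line with $K'$ is covered by finitely many disjoint segments of the above kind. So the X-ray transform of each component of $d\alpha$ vanishes, and $d\alpha=0$ in $\Omega$.

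The Mayer–Vietoris sequence for $\mathbb R^n=\overline\Omega\cup(\mathbb R^n\setminus\Omega)$ shows that $H_1(\partial\Omega;\mathbb Z)\to H_1(\overline\Omega;\mathbb Z)$ is onto. By (1), the periods of $\alpha$ in $\mathcal O$ lie in $2\pi\mathbb Z$. Hence all its periods do. Integrating $\alpha$ from a point of the connected set $\mathcal O$ now extends $g$ smoothly to $I\times\Omega$, with $\nabla g=i\alpha g$.

### The electric potential

Use this extension as $\tilde g$. Then $\mathcal R$ is multiplication by $gh$, where $h=V_2-V_1+i\bar g\partial_tg$ is supported in $I\times K$. Multiply (13) by $\lambda$ and use the same packets. We get $\int_0^1h(t_0,x(\theta))\,d\theta=0$. So the X-ray transform of $h(t_0,\cdot)$ vanishes, $h=0$, and (1) holds on $I\times\Omega$.

The conditions $\nabla g=i\alpha g$ and $g|_{\Gamma_0}=1$ determine $g$. We may therefore let $I$ increase to $(0,T)$. The representation of $g$ by path integrals of $\alpha$ shows that $g\in C^\infty(\overline Q)$.

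Finally, let $u_1,u_2$ be the linear solutions with the same boundary value $f$, supported in $(0,T]\times\Gamma$. Then $u_2-gu_1$ has zero Cauchy data on $\Gamma_0$. Extend it by zero to $W_0$ and apply (UC). It vanishes in $\mathcal O$, so $(1-g)f=0$. Hence $g=1$ on all of $(0,T)\times\Gamma$.

## 6. The nonlinearity

After applying the gauge, we may assume that $L_1=L_2=L$. The coefficients of $L$ are smooth on $\Omega_e$, and we write $S=S_1$.

We argue by induction on $k\ge2$, assuming that the Taylor coefficients of $N_1$ and $N_2$ agree below degree $k$. Expand the solutions with data $\epsilon f$ in powers of $\epsilon$. The difference $w$ of the terms of order $k$ solves
$$Lw=-\sum_{a+b=k}(c^{(1)}_{ab}-c^{(2)}_{ab})u^a\bar u^b,$$
where $u$ is the linear solution with data $f$. The function $w$ has zero initial and Dirichlet data, and zero Neumann data on $\Gamma$.

Pair this equation with a backward solution $v$ of $L^*v=0$ whose Dirichlet data are supported in $\Gamma$. Take $f=\sum_{l=1}^k z_lf_l$ with $z_l\in\mathbb C$, and extract the coefficient of $z_1\cdots z_a\bar z_{a+1}\cdots\bar z_k$. For each $c=c^{(1)}_{ab}-c^{(2)}_{ab}$ with $a+b=k$, we get
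$$\int_Q c\,u_1\cdots u_a\,\bar u_{a+1}\cdots\bar u_k\,\bar v=0.\tag{14}$$
In particular, (14) holds for $u_l=SF_l$ and $v=S^*H$ with $F_l,H\in C_c^\infty(I\times W_0)$. Extend $c$ by zero to $\Omega_e$. We need two consequences of (UC).

**(a) Moving the sources.** *Let $W$ be connected and open, with $W_0\subset W\subset\mathcal O_e$ and $c=0$ on $I\times W$. Then (14) holds for all sources in $C_c^\infty(I\times W)$.*

As a function of one source $F_l$, the integral equals $\langle F_l,S^*\psi\rangle$ or its conjugate, for some $\psi\in L^2$ vanishing on $I\times W$. The function $S^*\psi$ solves the homogeneous equation in $I\times W$ and vanishes on $I\times W_0$. By (UC) it vanishes on $I\times W$. The same argument applies to $H$. We move the sources one at a time.

**(b) Approximate controllability.** *For $t'\in I$, the closure of $\{SF(t'):F\in C_c^\infty((t_1,t')\times W_0)\}$ in $L^2(\Omega_e)$ contains $L^2(\mathcal O_e)$.*

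Suppose $\psi$ is orthogonal to this set. The backward adjoint solution with value $\psi$ at $t'$ then vanishes on $(t_1,t')\times W_0$. By (UC) and continuity in time, $\psi=0$ on $\mathcal O_e$.

**Lemma 7.** *Let $W$ be as in (a). If $B(p,r)\subset W$ and $B(p,2r)\subset\mathcal O_e$, then $c=0$ on $I\times B(p,1.05r)$.*

*Proof.* Fix $u=SF$ with $F\in C_c^\infty(I\times W_0)$, and set $u_3=\dots=u_k=u$. Let $\tilde c$ be the product of $c$ with these factors, conjugated as in (14). Since $a\ge1$, identity (14) takes one of the forms
$$\text{(i)}\ \int\tilde c\,u_1u_2\bar v=0,\qquad\qquad\text{(ii)}\ \int\tilde c\,u_1\bar u_2\bar v=0 .$$

Let $t_0\in I$ and $x_0\in\Omega$, with $r\le d:=|x_0-p|<1.05r$. Put $e=(p-x_0)/d$ and choose a unit vector $e'\perp e$. For $u_1,u_2,v$, take packets $U_1,U_2,U_0$ through $(t_0,x_0)$ with frequencies
$$(\xi_1,\xi_2,\xi_0)=\begin{cases}(2e+e',\ -e+2e',\ e+3e')&\text{in case (i)},\\ (2e',\ -e+e',\ e+e')&\text{in case (ii)}.\end{cases}\tag{15}$$
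In both cases the phases cancel in the product.

Let $|\theta|\le d/20$, corresponding to $t_-\le t\le t_+$. All three segments stay in $B(p,2r)$. Moreover, $-\xi_2\cdot e=\xi_0\cdot e=1$ and $|\xi_l|^2\le10$. Hence the initial point $x_0-d\xi_2/10$ of $U_2$ and the final point $x_0+d\xi_0/10$ of $U_0$ have squared distance at most $0.9d^2<r^2$ from $p$. Both points lie in $W$.

By (a), we may take $u_2$ to be the forward solution that switches on $U_2$ just after $t_-$. Likewise, we take $v$ to be the backward solution that switches on $U_0$ just before $t_+$. Then $u_2v$ vanishes exactly outside $[t_-,t_+]$.

By (b), we may now let $u_1$ be the homogeneous solution on $[t_-,t_2]$ with value $U_1(t_-)$ at $t_-$. Indeed, for fixed $\lambda$ this solution is a limit in $C([t_-,t_2];L^2)$ of solutions allowed in (14). Their behaviour before $t_-$ does not enter the integral.

Multiply the identity by $\lambda$ and let $\lambda\to\infty$. For small $\delta$ we obtain
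$$\iint\tilde c(t_0,x)\,\mathsf a_1\mathsf a_2\bar{\mathsf a}_0\,dx\,d\theta=0,$$
with $\bar{\mathsf a}_2$ in place of $\mathsf a_2$ in case (ii).

Since the frequencies are distinct, the product of the amplitudes is supported where $|\theta|+|x-x_0|=O(\delta)$. It equals a nonnegative function of positive integral, multiplied by $1+O(\delta)$. Dividing by that integral and letting $\delta\to0$ gives $\tilde c(t_0,x_0)=0$.

By (b), the points $x$ at which $SF(t_0,x)\neq0$ for some $F$ are dense in $\mathcal O$. The lemma follows by continuity of $c$ in $\Omega$. ∎

Let $W$ be the union of all sets as in (a). Suppose $W\ne\mathcal O_e$. Take $p\in W$ close to a point of $\partial W\cap\mathcal O_e$, and put $r=\operatorname{dist}(p,\partial W)$. Lemma 7 then enlarges $W$, a contradiction. So $c=0$ on $I\times\mathcal O$, and (14) holds for all sources supported in $\mathcal O$.

Now let $x_0\in\Omega\setminus\mathcal O$. Every ray from $x_0$ enters $\mathcal O$ before it reaches $\partial\Omega$. So every packet through $(t_0,x_0)$ can be switched on and off in $\mathcal O$. Take for $u$ the solution given by one such packet with a fixed large frequency, so that $u(t_0,x_0)\ne0$. Take for $u_1,u_2,v$ the packets (15). The same limit gives $c(t_0,x_0)=0$. Since $I$ is arbitrary, this completes the induction.

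It remains to prove the last assertion of Theorem A. Return to the original coefficients and the resulting gauge $g$. The field $\alpha$ is closed and divergence free, so it is harmonic in $x$. Near a point of $\Gamma$, write $g=e^{i\Psi}$ with $\Psi=0$ on $\Gamma$. Then $\Psi(t,\cdot)$ is harmonic and has zero Cauchy data, so it vanishes. By analyticity $\alpha=0$ in $\Omega$, and hence $g\equiv1$. This proves Theorem A. ∎

## 7. Proof of Theorem B

We use the following theorem of Ilmavirta and Mönkkönen [IM].

**(X)** *Let $h$ be a bounded compactly supported function on $\mathbb R^n$ that vanishes on an open ball. If its integral over almost every line meeting the ball is zero, then $h=0$.*

Choose a ball $B_*$ about $x_*$, disjoint from $\overline\Omega$, such that the front face of every point of $B_*$ lies in $\Gamma$. By Sard's theorem, almost every line meeting $B_*$ is transversal to $\partial\Omega$. Such a line meets $\Omega$ in finitely many chords $[x,y]$. In each chord, the endpoint $y$ nearer to $B_*$ belongs to $\Gamma$.

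Equality of the linear data gives
$$\langle(L_2-L_1)u,v\rangle_{L^2(Q)}=0.\tag{16}$$
Here $u$ is any forward solution of $L_1u=0$, and $v$ is any backward solution of $L_2^*v=0$ with Dirichlet data supported in $\Gamma$.

Extend the coefficients smoothly beyond $\Omega$. Take packets $U$ for $L_1$ and $U'$ for $L_2^*$ along a chord, with $x(0)=x$ and $x(1)=y$, beginning and ending just outside $\overline\Omega$. By transversality, they meet $\partial\Omega$ only when $|\theta|\le C\delta$ or $|\theta-1|\le C\delta$.

Let $u$ have Dirichlet data $U|_\Sigma$. Then $u-U$ is negligible. Let $v$ have as Dirichlet data only the part of $U'|_\Sigma$ near $y$. Then $v-U'$ is negligible for $\theta\ge C\delta$. At earlier times $v$ has zero Dirichlet data, so $\|v(t)\|_{L^2}\le C$ by the energy estimate.

The times $\theta\le C\delta$ therefore contribute $O(\delta)$ to (16) as $\lambda\to\infty$. The computation of Section 5, with $\tilde g=1$, gives $\exp\big(i\int_{[x,y]}\alpha\big)=1$.

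Since $\alpha=0$ on $\Sigma$, its extension by zero is Lipschitz in $x$. The function
$$\mathcal J(x,\xi)=\int_{\mathbb R}\alpha(t_0,x+s\xi)\cdot\xi\,ds,\qquad x\in B_*,\ \xi\ne0,$$
is continuous and takes values in $2\pi\mathbb Z$ almost everywhere. So it is constant. In the sense of distributions,
$$0=(\partial_{x_k}\partial_{\xi_l}-\partial_{x_l}\partial_{\xi_k})\mathcal J=\int_{\mathbb R}(\partial_k\alpha_l-\partial_l\alpha_k)(t_0,x+s\xi)\,ds .$$
By (X), $d\alpha=0$. Also $\nabla\cdot\alpha=0$ in $\mathbb R^n$. Thus $\alpha$ is harmonic and compactly supported, so $\alpha=0$.

Now suppose that $h\in C^\infty(\overline Q)$ satisfies $\langle hu,v\rangle=0$ for all $u,v$ as above. Multiply by $\lambda$ and use the same packets. The integral of $h(t_0,\cdot)$ over each chord vanishes, so $h=0$ by (X). Taking $h=V_2-V_1$ gives $V_1=V_2$.

For the nonlinearity, we use the induction of Section 6. Identity (14) now holds for forward solutions $u_l$ with arbitrary Dirichlet data. Since $a\ge1$, the preceding paragraph applies to $h=c\,u_2\cdots u_a\bar u_{a+1}\cdots\bar u_k$, so this product vanishes. Packets along transversal chords provide solutions that are nonzero at any chosen point of a dense subset of $Q$. Hence $c=0$.

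Finally, let $\Omega$ be strictly convex and let $y\in\Gamma$. The front face of $x_*=y+\varepsilon\nu(y)$ shrinks to $\{y\}$ as $\varepsilon\to0$. So it lies in $\Gamma$ for small $\varepsilon$. ∎
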